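\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
We determine how far the local characterisation of AF algebras extends beyond $C^*$-algebras. Let $\mathcal F$ be a family of finite dimensional algebras which contains the digraph algebras and is closed under direct sums. We show that every separable Banach algebra locally approximated by $\mathcal F$ is the closure of a chain of finite dimensional subalgebras if and only if no member of $\mathcal F$ has an oriented cycle in its quiver. We also construct a separable operator algebra which is locally approximated by subalgebras of finite dimensional $C^*$-algebras but is not isomorphic to any inductive limit of finite dimensional Banach algebras. This answers a question of Power. For nest algebras of unbounded diameter we obtain a local characterisation up to almost completely isometric isomorphism.
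\end{abstract}

\title{The scope of Glimm's theorem for non-selfadjoint algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

If every finite subset of a separable $C^*$-algebra lies close to a finite dimensional $C^*$-subalgebra, then the algebra is the closure of an increasing sequence of such subalgebras. This theorem of Glimm~\cite{glimm}, Dixmier~\cite{dix} and Bratteli~\cite{brat} makes approximate finiteness an intrinsic property. Non-selfadjoint versions are known for particular building blocks. Heffernan~\cite{hef} treated nest algebras with two blocks. Haworth~\cite{haw} treated nest algebras with a bounded number of blocks, and also arbitrary digraph algebras when all the approximations are regular with respect to one masa.

The general problem was formulated by Power~\cite[Section 2]{pow}. Call an operator algebra \emph{finitely acting} if it generates a finite dimensional $C^*$-algebra. Write LIM for the closures of chains of finitely acting algebras, and AFA for the separable algebras which are locally approximated by finitely acting subalgebras. Write AFA$_\epsilon$ for the larger class in which the approximating algebras lie in the generated $C^*$-algebra and need only be nearly contained in the given algebra. Power asked whether LIM${}={}$AFA and whether AFA${}={}$AFA$_\epsilon$. Behind the first question is a more basic one, which makes no mention of an involution. Must a separable Banach algebra which is locally approximated by finite dimensional subalgebras be the closure of a chain of them?

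We shall see that the answer is governed by the quivers of the building blocks. In Section 2 we show that it is positive whenever these quivers have no oriented cycles. This covers all digraph algebras, with no regularity assumption and no bound on the diameter. For nest algebras we prove more: the algebra is completely $(1+\epsilon)$-isomorphic to a star extendible limit of nest algebras, for every $\epsilon>0$.

Our main result, in Section 3, is the converse. Adjoining to the digraph algebras any one algebra with an oriented cycle, even $\mathbb C[t]/(t^2)$, makes the answer negative. A variant of the construction gives an algebra in AFA in which every dense subalgebra contains a transcendental element. Thus LIM${}\neq{}$AFA, and the failure persists if we allow arbitrary Banach algebra isomorphisms and arbitrary finite dimensional algebras in the chain. A much simpler example settles Power's second question. Finally, Section 4 shows that the chain found in Section 2 for digraph building blocks cannot always be made of digraph algebras, even up to isomorphism.

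The positive results combine Glimm's perturbation of matrix units with the lifting property of tensor algebras, which is familiar from the work of Cuntz and Quillen~\cite{cq}. The counterexample of Section 3 is a split extension. Split extensions were used by D\u ad\u arlat and Eilers~\cite{de} to show that approximate homogeneity of $C^*$-algebras is not a local property. Their obstruction is $K$-theoretic, whereas ours concerns the order of nilpotence of elements close to a given square zero element. Section 4 does use $K$-theory, namely the obstruction behind Voiculescu's almost commuting unitaries~\cite{voi} in the form given by Elliott and Loring~\cite{el}. For non-separable $C^*$-algebras, Glimm's theorem fails for quite different reasons~\cite{fk}.

All algebras are complex. Finite dimensional building blocks have an identity, but subalgebras and homomorphisms need not be unital. A Banach algebra $A$ is \emph{locally approximated} by a family $\mathcal F$ if each finite subset of $A$ lies arbitrarily close to a subalgebra isomorphic to a member of $\mathcal F$. For operator algebras we add the words \emph{star extendibly} if the isomorphisms extend to the generated $C^*$-algebras. A \emph{dense chain} is an increasing sequence of finite dimensional subalgebras with dense union. Any algebra isomorphic to an inductive limit of a sequence of finite dimensional Banach algebras has one. A \emph{digraph algebra} is a subalgebra of $M_n$ containing the diagonal matrices, and nest algebras are finite dimensional. We use the elementary theory of finite dimensional algebras as in~\cite{dk}.

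\section{Stability for hereditary algebras}

Let $B$ be a finite dimensional algebra, with Wedderburn decomposition $B=S\oplus\rad B$, where $S=M_{d_1}\oplus\dots\oplus M_{d_k}$. Let $f_i$ be the identity of the $i$th summand. The \emph{quiver} of $B$ has an arrow from $j$ to $i$ when $f_i(\rad B/\rad^2B)f_j\ne0$.

\begin{defn}
The algebra $B$ is acyclic if its quiver has no oriented cycle, where a loop counts as a cycle. It is hereditary if it is isomorphic to a finite dimensional tensor algebra
\[
T_S(V)=S\oplus V\oplus(V\otimes_SV)\oplus\cdots
\]
of a bimodule $V$ over a semisimple algebra $S$.
\end{defn}

The radical is generated by any bimodule complement to its square. Hence $B$ is acyclic precisely when its identity is a sum of orthogonal idempotents $f_1,\dots,f_k$ such that each $f_iBf_i$ is a full matrix algebra and $f_iBf_j=0$ for $i>j$. In particular digraph algebras are acyclic, as are quotients of acyclic algebras. Nest algebras are hereditary, with $V$ the first block superdiagonal.

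This section is devoted to the following two theorems.

\begin{thm}\label{positive}
A separable Banach algebra $A$ has a dense chain of acyclic subalgebras if and only if it is locally approximated by acyclic algebras. If $A$ is locally approximated by a family $\mathcal F$ of hereditary algebras, then the chain may be chosen to consist of algebras isomorphic to members of $\mathcal F$.
\end{thm}

\begin{thm}\label{nest}
Let $A$ be a separable operator algebra which is star extendibly locally approximated by nest algebras, and let $\epsilon>0$. Then there are a star extendible limit $A'$ of nest algebras and an isomorphism $\Theta:A'\to A$ with $\|\Theta\|_{cb}\le1+\epsilon$ and $\|\Theta^{-1}\|_{cb}\le1+\epsilon$.
\end{thm}

We make no claim about $\epsilon=0$.

Homomorphisms of $T_S(V)$ are easy to describe. Choose matrix units $e^i_{jl}$ for $S$ and a basis for each space $e^i_{11}Ve^j_{11}$, and call the basis vectors \emph{arrows}. To extend a homomorphism $\phi:S\to C$ to $T_S(V)$ is exactly to choose, for each arrow in $e^i_{11}Ve^j_{11}$, an arbitrary element of $\phi(e^i_{11})C\phi(e^j_{11})$.

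\begin{lma}\label{stable}
Let $B_n$ be finite dimensional subalgebras of a Banach algebra $A$, and let $A_\infty$ be the set of $a\in A$ with $\dist(a,B_n)\to0$.
\begin{enumerate}
\item Let $e_n,f_n\in B_n$ be idempotents converging to $e,f$, and let $u_n\in e_nB_nf_n$ converge to $u$. Suppose that $v\in fA_\infty e$ satisfies $uv=e$ and $vu=f$. Then for large $n$ there are $v_n\in f_nB_ne_n$ with $u_nv_n=e_n$, $v_nu_n=f_n$ and $v_n\to v$.
\item Every homomorphism $\phi$ of a hereditary algebra $H$ into $A_\infty$ is the pointwise limit of homomorphisms $\phi_n:H\to B_n$.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Choose $v_n'\in f_nB_ne_n$ converging to $v$. Then $c_n=e_n-u_nv_n'\to0$. For large $n$ put $v_n=v_n'(e_n+c_n+c_n^2+\cdots)$, so that $u_nv_n=e_n$ and $v_n\to v$. The idempotents $f_n-v_nu_n$ tend to zero and so eventually vanish.

(2) Write $H=T_S(V)$. We first approximate the idempotents $\phi(e^i_{jj})$, one at a time. Let $e$ be the next of them and let $g_n\in B_n$ be the sum of the approximants already chosen. Take $b_n\in(1-g_n)B_n(1-g_n)$ converging to $e$. The Riesz idempotent of $b_n$ for the disc $|z-1|<1/2$ converges to $e$. It is a polynomial in $b_n$ without constant term, so it lies in $B_n$ and is orthogonal to $g_n$.

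Next approximate each $\phi(e^i_{1j})$, $j>1$, in the appropriate corner of $B_n$, and use (1) to approximate $\phi(e^i_{j1})$. The products of these elements are matrix units, which define $\phi_n$ on $S$ for large $n$. Finally, approximate the image of each arrow in $B_n$ and cut down by $\phi_n(e^i_{11})$ and $\phi_n(e^j_{11})$.
\end{proof}

\begin{lma}\label{cover}
Every acyclic algebra is a quotient of an acyclic hereditary algebra. If $H$ is hereditary and $\pi:C\to B$ is a surjection of finite dimensional algebras, then every homomorphism $\phi:H\to B$ lifts to $C$.
\end{lma}

\begin{proof}
If $B$ is acyclic, take $S=\sum_if_iBf_i$ and $V=\sum_{i<j}f_iBf_j$. Then $T_S(V)$ is finite dimensional and acyclic, and it maps onto $B$.

Now let $H=T_S(V)$ be any hereditary algebra. By Wedderburn's theorem, $\pi^{-1}(\phi(S))$ has a semisimple subalgebra which maps onto $\phi(S)$. Surjections of semisimple algebras split, so $\phi|_S$ lifts. Lift the images of the arrows arbitrarily and cut down by the lifted idempotents.
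\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
The local condition is clearly necessary. Assume that it holds, and choose acyclic subalgebras $B_n$ with $\dist(a,B_n)\to0$ for all $a\in A$. Let $\pi_n:H_n\to B_n$ be the surjections of Lemma~\ref{cover}, and let $(a_i)$ be dense in $A$.

By Lemmas \ref{stable} and \ref{cover} we may pass inductively to a subsequence, which we relabel, and choose finite spanning sets $F_k\subseteq H_k$, numbers $0<\delta_k\le\delta_{k-1}/2$ and homomorphisms $\phi_k:H_k\to H_{k+1}$ such that
\begin{enumerate}
\item $\phi_{k-1}(F_{k-1})\subseteq F_k$, and $\dist(a_i,\pi_k(F_k))<2^{-k}$ for $i\le k$;
\item $\|\pi_{k+1}\phi_k(h)-\pi_k(h)\|<\delta_k$ for $h\in F_k$.
\end{enumerate}
Here $\delta_k$ is chosen after $B_k$ and $F_k$ but before $B_{k+1}$, so it may be as small as we please. The limit
\[
\theta_k=\lim_m\pi_m\phi_{m-1}\cdots\phi_k
\]
exists on $F_k$, and hence on $H_k$. It is a homomorphism into $A$ with $\theta_{k+1}\phi_k=\theta_k$ and $\|\theta_k(h)-\pi_k(h)\|\le2\delta_k$ for $h\in F_k$. The acyclic algebras $\theta_k(H_k)$ therefore form a dense chain.

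If the $B_n$ are hereditary, take $H_n=B_n$, with $\pi_n$ the inclusion. Then $\theta_k$ is injective provided that $\delta_k$ is small enough.
\end{proof}

For nest algebras, Cholesky factorisation restores star extendibility.

\begin{lma}\label{cholesky}
Let $B$ and $B_n$ be star extendible copies of nest algebras in a $C^*$-algebra, and let $\phi_n:B\to B_n$ be homomorphisms converging to the inclusion. For large $n$ there is $R_n$, invertible in $B_n$, such that $\Ad R_n\circ\phi_n$ is a star extendible injection. Moreover $\|R_n\|\to1$ and $\|R_n^{-1}\|\to1$.
\end{lma}

\begin{proof}
Choose matrix units for $C^*(B)$ with $e_{ij}\in B$ for $i\le j$, and put $u_j=\phi_n(e_{1j})$. Apply Lemma~\ref{stable}(1) to the algebras $C^*(B_n)$. We obtain $v_j\in\phi_n(e_{jj})C^*(B_n)\phi_n(e_{11})$, converging to $e_{j1}$, with $u_jv_j=\phi_n(e_{11})$ and $v_ju_j=\phi_n(e_{jj})$. The formula $e_{ij}\mapsto v_iu_j$ defines an injective homomorphism $C^*(B)\to C^*(B_n)$. It extends $\phi_n$, because $u_i\phi_n(e_{ij})=u_j$ whenever $e_{ij}\in B$. We denote it by $\phi_n$ also.

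Let $1_n$ be the identity of $B_n$. The formula $\Phi_n(g)=1_n+\phi_n(g-1_B)$ defines a representation of the unitary group of $C^*(B)$, and $\Phi_n(g)^*\Phi_n(g)-1_n\to0$ uniformly in $g$. Thus $T_n=\int\Phi_n(g)^*\Phi_n(g)\,dg$ satisfies $\|T_n-1_n\|\to0$. Factorise $T_n=R_n^*R_n$ with $R_n$ invertible in $B_n$. The norm assertions follow. Since $\Phi_n(g)^*T_n\Phi_n(g)=T_n$, each $R_n\Phi_n(g)R_n^{-1}$ is unitary.

Put $\psi=\Ad R_n\circ\phi_n$. Taking $g=-1_B$ shows that $\psi(1_B)$ is a projection. It follows that $\psi(g^*)=\psi(g)^*$ for every unitary $g$, so $\psi$ is a $*$-homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nest}]
Choose $\epsilon_k>0$ with $\prod(1+\epsilon_k)^2\le1+\epsilon$. Carry out the preceding construction with $H_k=B_k$ and with $\delta_k$ so small that $\|\theta_k-\pi_k\|_{cb}\to0$. By Lemma~\ref{cholesky} we may also arrange that $\psi_k=\Ad R_{k+1}\circ\phi_k$ is a star extendible injection, where $R_{k+1}^{\pm1}\in B_{k+1}$ and $\|R_{k+1}^{\pm1}\|\le1+\epsilon_k$. Define invertible elements $W_k$ of $B_k$ by
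\[
W_1=1_1,\qquad W_{k+1}=\bigl(\psi_k(W_k)+1_{k+1}-\psi_k(1_k)\bigr)R_{k+1}.
\]
Then $\|W_k^{\pm1}\|^2\le1+\epsilon$ and $\Ad W_{k+1}\circ\phi_k=\psi_k\circ\Ad W_k$. The maps $\theta_k\circ\Ad W_k^{-1}$ are therefore compatible with the system $(B_k,\psi_k)$, and they define a homomorphism $\Theta$ from its algebraic limit onto a dense subalgebra of $A$. Let $b$ be a matrix over the algebraic limit. Regarding $b$ as a matrix over $B_k$ and letting $k\to\infty$, we obtain
\[
(1+\epsilon)^{-1}\|b\|\le\|\Theta(b)\|\le(1+\epsilon)\|b\|.
\]
Thus $\Theta$ extends to the required isomorphism on $A'=\varinjlim(B_k,\psi_k)$.
\end{proof}

\section{Characterisation of the admissible families}

In this section we show that acyclicity cannot be weakened. An algebra is \emph{algebraic} if each of its elements is annihilated by a non-zero polynomial. The union of a dense chain is a dense algebraic subalgebra, so the algebras of the next theorem have no dense chain.

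\begin{thm}\label{negative}
Let $Q$ be a finite dimensional algebra which is not acyclic. There are separable operator algebras $A_1$ and $A_2$, neither of which has a dense algebraic subalgebra, such that
\begin{enumerate}
\item $A_1$ is locally approximated by the algebras $Q\oplus D$ with $D$ a digraph algebra;
\item $A_2$ is locally approximated by finitely acting subalgebras, each isomorphic to $Q\oplus D$ for some acyclic $D$.
\end{enumerate}
\end{thm}

The plan is as follows. For each $N$ we construct a limit of acyclic algebras containing a square zero element $x$, such that no element $y$ close to $x$ with $y^N=0$ belongs to a dense algebraic subalgebra. The oriented cycle lets us represent $Q$ in all these algebras at once, with a fixed element of $Q$ acting as $x$. A dense algebraic subalgebra of the resulting extension would contain a nilpotent lift of this element, and its order would be independent of $N$.

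\begin{lma}\label{lift}
Let $\pi$ be a homomorphism defined on an algebraic algebra $L$. Every idempotent in $\pi(L)$ is the image of an idempotent, and every square zero element of $\pi(L)$ is the image of a nilpotent element.
\end{lma}

\begin{proof}
Suppose that $\pi(a)$ is idempotent. Choose an annihilating polynomial $(t-1)^Mg(t)$ for $a$, with $M\ge1$, $g(0)=0$ and $g(1)\ne0$. Take $h\equiv1$ modulo $(t-1)^M$ and $h\equiv0$ modulo $g$. Then $h(a)$ is an idempotent lift. If instead $\pi(a)^2=0$, choose an annihilating polynomial $t^Mg(t)$ with $M\ge1$ and $g(0)=1$. Then $ag(a)$ is a nilpotent lift.
\end{proof}

Fix integers $N,r\ge1$ and put $\omega=e^{2\pi i/r}$. Let $\Omega$ be the product of countably many copies of the group of $(N+1)$th roots of unity, with coordinate functions $z_n$. In $\mathcal C=M_2(C(\Omega))$ consider the commuting elements
\[
w_n=\begin{bmatrix}n^{-2}z_n&1\\0&n^{-2}z_n\end{bmatrix}.
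\]
They form a convergent sequence, and
\begin{equation}\label{small}
\|w_n\|\le2,\qquad\|w_n^2\|\le3n^{-2},\qquad\|w_n^3\|\le4n^{-4}.
\end{equation}
Let $X_n^k$ be the span of the monomials of degree $k$ in $w_1,\dots,w_n$, with $X_n^0=\mathbb C1$. The monomials of degree at most $N$ are linearly independent, since their diagonal entries are non-zero multiples of distinct characters of $\Omega$. Let $\chi$ be the linear functional on their span which is $1$ on each monomial. Then $\chi(fg)=\chi(f)\chi(g)$ when the degrees of $f$ and $g$ sum to at most $N$. On $X_n^1$ the functional $\chi$ is evaluation of the upper right entry, so it is completely contractive there.

Let $\Gamma$ be the tree of words of length at most $N$ in the letters $0,1$. Write $|\nu|$ for the length of $\nu$, and $\nu\preceq\mu$ if $\nu$ is an initial segment of $\mu$. Let $M_\Gamma$ be the matrix algebra with matrix units $f_{\mu,\nu}$, and put $\mathcal M=M_2\otimes M_\Gamma\otimes\mathcal C$. An element $y\in\mathcal M$ has blocks $y_{\mu,\nu}\in M_2\otimes\mathcal C$. Define
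\[
J_n=\bigl\{y\in\mathcal M:\ y_{\mu,\nu}\in M_2\otimes X_n^{|\mu|-|\nu|}\text{ if }\nu\preceq\mu,\text{ and }y_{\mu,\nu}=0\text{ otherwise}\bigr\}.
\]
The diagonal blocks of $y\in J_n$ are scalar $2\times2$ matrices. Let $J_n^+$ be the subalgebra in which they are all upper triangular. Both $J_n$ and $J_n^+$ are acyclic, and both increase with $n$.

Let $\mathcal B$ be the $C^*$-algebra of convergent sequences in $\mathcal M$, and let
\[
J=\bigl\{y\in\mathcal B:\ y(n)\in J_n\text{ for all }n,\text{ and }\lim_ny(n)_{\nu,\nu}\text{ is upper triangular for all }\nu\bigr\}.
\]
Let $J^{(m)}$ consist of the $y\in J$ which are constant for $n\ge m$. Then
\[
J^{(m)}\cong J_1\oplus\dots\oplus J_{m-1}\oplus J_m^+,
\]
and these acyclic algebras form a dense chain in $J$. Moreover $J^{(m)}\subseteq\mathcal B_m$, where $\mathcal B_m$ is the finite dimensional $C^*$-algebra of sequences which are constant for $n\ge m$ and depend only on $z_1,\dots,z_m$. The $\mathcal B_m$ form a dense chain in $\mathcal B$.

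We also need a subalgebra of $J$ built from digraph algebras. Let $G$ be the digraph algebra spanned by the spaces $M_2\otimes f_{\mu,\nu}$ with $\nu\preceq\mu$. Let $G^+$ be its digraph subalgebra with upper triangular diagonal blocks. Tensoring the $(\mu,\nu)$ block with $w_n^{|\mu|-|\nu|}$ defines an injective homomorphism $\eta_n:G\to J_n$. Let $I^{(m)}$ consist of the sequences $y$ such that $y(n)\in\eta_n(G)$ for $n<m$, and $y(n)=\eta_n(b)$ for all $n\ge m$ and a single $b\in G^+$. This is isomorphic to the digraph algebra $G\oplus\dots\oplus G\oplus G^+$. Let $I\subseteq J$ be the closure of the union of the chain $I^{(m)}$.

Now put $S_i=\sum_{|\nu|<N}f_{\nu i,\nu}$ for $i=0,1$, and $\alpha_n=S_0\otimes w_n$, $\gamma_n=S_1\otimes w_n$. Define
\begin{equation}\label{x}
x(n)=\begin{bmatrix}n\alpha_n\\1\end{bmatrix}(n^{-1}+\gamma_n)\begin{bmatrix}1&-n\alpha_n\end{bmatrix}
=\begin{bmatrix}\alpha_n+n\alpha_n\gamma_n&-n\alpha_n^2-n^2\alpha_n\gamma_n\alpha_n\\ n^{-1}+\gamma_n&-\alpha_n-n\gamma_n\alpha_n\end{bmatrix}.
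\end{equation}

\begin{lma}\label{element}
The sequence $x$ belongs to $I$, and $x^2=0$ and $\|x\|\le20$. There is a unitary $u\in I$ with $u^r=1$ and $uxu^*=\omega x$.
\end{lma}

\begin{proof}
The factorisation in \eqref{x} gives $x^2=0$, and \eqref{small} gives the bound. Each $x(n)$ lies in $\eta_n(G)$. By \eqref{small} again,
\[
\|x(n)-\eta_n(b)\|\to0,\qquad\text{where }b=\begin{bmatrix}S_0&0\\S_1&-S_0\end{bmatrix}\in G^+.
\]
Hence $x\in I$. Let $\ell(\nu)$ be the number of zeros in $\nu$ and put $\Delta=\sum_\nu\omega^{\ell(\nu)}f_{\nu,\nu}$. Then $\Delta S_0\Delta^*=\omega S_0$ and $\Delta S_1\Delta^*=S_1$. The constant sequence $u=\diag(\Delta,\omega\Delta)\otimes1$ has the required properties.
\end{proof}

The next lemma is the heart of the argument. The diagonal blocks of $x(n)$ are $n^{-1}e_{21}$, and without them $x$ would not have square zero. We show that a dense algebraic subalgebra cannot imitate them.

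\begin{lma}\label{key}
Let $L$ be an algebraic subalgebra of $J$ whose closure contains $I$. If $y\in L$ and $\|y-x\|<1/4$, then $y^N\ne0$.
\end{lma}

\begin{proof}
Suppose that $y^N=0$. The limits of the diagonal blocks define a contractive homomorphism of $J$ into a finite dimensional algebra. The image of $L$ is closed, so it contains the image of the constant sequence $e_{12}\otimes1\otimes1\in I$. By Lemma~\ref{lift} there is a nilpotent $t\in L$ with $t(n)_{\nu,\nu}\to e_{12}$ for every $\nu$.

The matrices $y(n)_{\nu,\nu}$ and $t(n)_{\nu,\nu}$ are nilpotent. The limit of the former is nilpotent and upper triangular, so $y(n)_{\nu,\nu}\,t(n)_{\nu,\nu}\to0$. Since $yt$ is algebraic, the eigenvalues of these products lie in a fixed finite set. They therefore vanish for large $n$. Fix $n$ so large that, writing $y_\nu=y(n)_{\nu,\nu}$ and $t_\nu=t(n)_{\nu,\nu}$, we have
\[
\operatorname{tr}(y_\nu t_\nu)=0,\qquad\|t_\nu-e_{12}\|<1/4\qquad(\nu\in\Gamma).
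\]
In a basis in which $t_\nu$ becomes $e_{12}$, the trace condition says that the nilpotent matrix $y_\nu$ is upper triangular. Thus $y_\nu$ is a scalar multiple of $t_\nu$. Put $k_\nu=1$ if $y_\nu\ne0$ and $k_\nu=0$ otherwise. Put $m_\nu=y_\nu^{k_\nu}$, where $y_\nu^0=1$. In either case, $t_\nu\xi\ne0$ implies $m_\nu\xi\neq0$ for $\xi\in\mathbb C^2$.

Applying $\mathrm{id}\otimes\chi$ to every block gives a homomorphism $J_n\to G$. Let $b$ be the image of $y(n)$. Then $b^N=0$ and $b_{\nu,\nu}=y_\nu$. Since $\chi$ is completely contractive on $X_n^1$, formula \eqref{x} gives
\[
\|b_{\nu0,\nu}-c_0\|<1/4,\qquad\|b_{\nu1,\nu}-c_1\|<1/4,\qquad\text{where }c_0=\diag(1,-1),\ c_1=e_{21}.
\]
For a non-zero vector $\xi=(\xi_1,\xi_2)$ we have $\|e_{12}c_0\xi\|=|\xi_2|$ and $\|e_{12}c_1\xi\|=|\xi_1|$. One of these is at least $\|\xi\|/\sqrt2$. Also
\[
\|t_{\nu i}b_{\nu i,\nu}-e_{12}c_i\|\le\tfrac14\cdot\tfrac54+\tfrac14<\tfrac1{\sqrt2}.
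\]
Hence, whenever $|\nu|<N$ and $\xi\neq0$, there is $i\in\{0,1\}$ with $m_{\nu i}b_{\nu i,\nu}\xi\ne0$. Start at the empty word $\nu_0$ with a non-zero vector in the range of $m_{\nu_0}$, and apply this $N$ times. We obtain a branch $\nu_0,\dots,\nu_N$ of the tree for which
\begin{equation}\label{path}
m_{\nu_N}b_{\nu_N,\nu_{N-1}}m_{\nu_{N-1}}\cdots m_{\nu_1}b_{\nu_1,\nu_0}m_{\nu_0}\ne0.
\end{equation}

Let $M=N+\sum_jk_{\nu_j}$. The $(\nu_N,\nu_0)$ block of $b^M$ is a sum of products, indexed by the non-decreasing walks of $M$ steps from $\nu_0$ to $\nu_N$. Such a walk stays on the branch and moves at most $N$ times. If its product is non-zero, it pauses at most $k_{\nu_j}$ times at $\nu_j$, because $y_{\nu_j}^{k_{\nu_j}+1}=0$. Only one walk of $M$ steps meets these conditions, and its product is \eqref{path}. Thus $b^M\ne0$. Since $M\ge N$, this is a contradiction.
\end{proof}

For the second part of Theorem~\ref{negative} we must replace $x$ by an element which generates a finite dimensional $C^*$-algebra.

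\begin{lma}\label{dilate}
There are a unital operator algebra $K$ with a dense chain of finitely acting acyclic subalgebras, a contractive homomorphism $\pi$ of $K$ onto $J$, and elements $v,\hat u\in K$ with the following properties. The element $v/21$ is a partial isometry, $v^2=0$ and $\pi(v)=x$. The element $\hat u$ is unitary, $\hat u^r=1$ and $\hat uv\hat u^*=\omega v$.
\end{lma}

\begin{proof}
Let $K\subseteq M_4(\mathcal B)$ consist of the matrices with last row $(0,0,0,y)$, $y\in J$, and let $\pi$ take the last diagonal entry. Replacing $\mathcal B$ and $J$ by $\mathcal B_m$ and $J^{(m)}$ gives the required chain. In $M_2(\mathcal B)$ put
\[
X=\begin{bmatrix}-x&1\\0&x\end{bmatrix}=c\begin{bmatrix}-x&1\end{bmatrix},\qquad P=c(c^*c)^{-1}c^*,\qquad\text{where }c=\begin{bmatrix}1\\x\end{bmatrix}.
\]
Then $P$ is a projection, $PX=X$, $XP=0$ and $\|X\|\le21$. We may therefore define
\[
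Y=\bigl(21^2(1-P)-X^*X\bigr)^{1/2},\qquad v=\begin{bmatrix}0&Y\\0&X\end{bmatrix}\in K.
\]
Since $YP=0$ we have $v^2=0$. Also $v^*v=21^2\diag(0,1-P)$ and $\pi(v)=x$.

The unitary $U=\diag(\omega u,u)$ satisfies $UXU^*=\omega X$ and $Ucu^*=\omega c$. Hence it commutes with $P$ and with $Y$. Take $\hat u=\diag(\omega U,U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Write $Q=S\oplus\rad Q$. Choose an oriented cycle with distinct vertices in the quiver, and let $r$ be its length. Index the corresponding summands $M_{d_k}$ of $S$ by $k\in\mathbb Z/r$, with an arrow from $k$ to $k+1$, and write $s_k$ for the components of $s\in S$. The simple bimodules $M_{d_{k+1}\times d_k}$ are pairwise non-isomorphic, and each occurs in $\rad Q/\rad^2Q$. So there is a bimodule surjection
\[
\beta=(\beta_k):\rad Q\to\bigoplus_kM_{d_{k+1}\times d_k}
\]
which vanishes on $\rad^2Q$. Let $d=\max d_k$, and regard all these matrices as upper left corners in $M_d$. Let $e\in S$ be the sum of the matrix units $e_{11}$ of the summands $M_{d_k}$. Choose $q\in e(\rad Q)e$ with $\beta_k(q)=e_{11}$ for all $k$.

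We construct $A_1$ and $A_2$ together. For each $N$, let $(K_N,\pi_N,v_N,u_N)$ be one of the following. For $A_1$, it is the algebra $I$, its inclusion in $J$, and the elements $x$ and $u$. For $A_2$, it is the quadruple $(K,\pi,v,\hat u)$ of Lemma~\ref{dilate}. In both cases $\|v_N\|\le21$ and the range of $\pi_N$ contains $I$.

Let $p_k\in K_N$ be the spectral projection of $u_N$ for $\omega^k$, so that $v_Np_k=p_{k+1}v_N$. Since $v_N^2=0$, the formula
\[
\rho_N(s+b)=\sum_ks_k\otimes p_k+\sum_k\beta_k(b)\otimes v_Np_k\qquad(s\in S,\ b\in\rad Q)
\]
defines a homomorphism $\rho_N:Q\to M_d(K_N)$. These homomorphisms are uniformly bounded, and $\rho_N(e)=e_{11}\otimes1$ and $\rho_N(q)=e_{11}\otimes v_N$. Represent $Q$ faithfully by matrices and define the separable operator algebra
\[
A=\Bigl\{(a_\infty,(a_N))\in Q\oplus\prod_NM_d(K_N):\ \|a_N-\rho_N(a_\infty)\|\to0\Bigr\}.
\]

Let $K_N^{(m)}$ be the given dense chain in $K_N$. Consider the elements of $A$ with $a_N\in M_d(K_N^{(m)})$ for $N\le m$ and $a_N=\rho_N(a_\infty)$ for $N>m$. They form a subalgebra isomorphic to
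\[
Q\oplus\bigoplus_{N\le m}M_d(K_N^{(m)}),
\]
and the distance from any element of $A$ to this subalgebra tends to zero as $m\to\infty$. This proves (1).

For (2) we check that these subalgebras are finitely acting. The sequence $(v_N/21)_{N>m}$ is a square zero partial isometry, so it generates a finite dimensional $C^*$-algebra. That algebra is normalised by the unitary $(u_N)_{N>m}$, which has finite order. Hence the two sequences together generate a finite dimensional $C^*$-algebra. The remaining coordinates are finite in number and finitely acting, and (2) follows.

Suppose now that $L$ is a dense algebraic subalgebra of $A$. The map $a\mapsto a_\infty$ takes $L$ onto $Q$, since $Q$ is finite dimensional. Apply Lemma~\ref{lift} to the homomorphism $a\mapsto(\rho_N(a_\infty))_N$, first on $L$ and then on a corner of $L$. We obtain an idempotent $f\in L$, an element $y\in fLf$ and an integer $M$ with
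\[
y^M=0,\qquad\|f_N-e_{11}\otimes1\|\to0,\qquad\|y_N-e_{11}\otimes v_N\|\to0.
\]
Put $E=e_{11}\otimes1$ and $g_N=Ef_N+(1-E)(1-f_N)$. Then $\|g_N-1\|\to0$ and $g_Nf_N=Eg_N$.

For large $N$, the homomorphism $a\mapsto g_Na_Ng_N^{-1}$ maps $A$ onto $M_d(K_N)$. It therefore maps $fLf$ onto a dense algebraic subalgebra of the corner $EM_d(K_N)E\cong K_N$. For large $N$ it also maps $y$ to within $1/4$ of $v_N$. Choose such an $N$ with $N\ge M$ and apply $\pi_N$. The result is an algebraic subalgebra of $J$, with closure containing $I$, which has an element $y'$ with $\|y'-x\|<1/4$ and $y'^N=0$. This contradicts Lemma~\ref{key}.
\end{proof}

We can now give the characterisation announced in the introduction.

\begin{thm}\label{main}
Let $\mathcal F$ be a family of finite dimensional algebras which contains the digraph algebras and is closed under finite direct sums. The following are equivalent.
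\begin{enumerate}
\item Every member of $\mathcal F$ is acyclic.
\item Every separable Banach algebra locally approximated by $\mathcal F$ has a dense chain.
\item Every separable operator algebra locally approximated by $\mathcal F$ has a dense chain.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{positive} shows that (1) implies (2), and (2) implies (3) trivially. Theorem~\ref{negative}(1) shows that (3) implies (1).
\end{proof}

\begin{cor}
Both inclusions $\mathrm{LIM}\subseteq\mathrm{AFA}\subseteq\mathrm{AFA}_\epsilon$ are proper. Moreover, $\mathrm{AFA}$ contains a unital algebra which is not isomorphic to any inductive limit of finite dimensional Banach algebras.
\end{cor}

\begin{proof}
For the first inclusion and the last assertion, take $A_2$ with $Q=\mathbb C[t]/(t^2)$. It is unital because $r=d=1$. It has no dense algebraic subalgebra, whereas every inductive limit of finite dimensional algebras has one.

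For the second inclusion, put $p_n=e_{11}+n^{-1}e_{12}\in M_2$. Let $A$ be the algebra of sequences $(\lambda_n+\mu_np_n)$ with $(\lambda_n)$ and $(\mu_n)$ convergent. Then $C^*(A)$ contains all null sequences in $M_2$, and hence all constant diagonal sequences. Consider the sequences which lie in $\operatorname{span}\{1,p_n\}$ for $n<m$ and are constant and diagonal for $n\ge m$. They form a finitely acting subalgebra of $C^*(A)$. Its unit ball is within $4/m$ of that of $A$, and these subalgebras approximate every element of $A$ as $m\to\infty$. So $A\in\mathrm{AFA}_\epsilon$.

Suppose that $y=(\lambda_n+\mu_np_n)$ generates a finite dimensional $C^*$-algebra. Then $y^*y-yy^*$ has finite spectrum. Its coordinates are $|\mu_n|^2(p_n^*p_n-p_np_n^*)$, and the commutators here are non-zero and tend to zero. Hence $\mu_n=0$ for large $n$, so $y$ is at distance at least $1/2$ from $(p_n)$. Thus $A\notin\mathrm{AFA}$.
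\end{proof}

We remark that the first of these examples is a split extension of a two dimensional algebra by an algebra in LIM. So Brown's theorem that extensions of AF $C^*$-algebras are AF (see~\cite{dav}) also fails without self-adjointness.

\section{Limits of digraph algebras}

By Theorem~\ref{positive}, a separable algebra locally approximated by digraph algebras has a dense chain of acyclic algebras. If the approximations are regular with respect to one masa, the chain can be made of digraph algebras~\cite[Theorem 3.11]{haw}. We show that some such hypothesis is needed, even up to isomorphism and even for digraphs of bounded diameter.

\begin{thm}\label{digraph}
There is a separable operator algebra which is star extendibly locally approximated by digraph algebras, but has no dense chain of homomorphic images of digraph algebras. The approximating algebras are direct sums of one fixed digraph algebra and nest algebras with at most three blocks.
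\end{thm}

By Elliott and Loring~\cite{el}, there is a unital embedding of $C(\mathbb T^2)$ into a unital AF $C^*$-algebra $B$ which is injective on $K_0$. Let $u,v\in B$ be the images of the coordinate functions. If $\beta\in M_2(C(\mathbb T^2))$ is the rank one Bott projection, then $[\beta(u,v)]\ne[1]$ in $K_0(B)$.

\begin{lma}\label{bott}
The pair $(u,v)$ is not a limit of commuting pairs of algebraic elements of $B$.
\end{lma}

\begin{proof}
Suppose that $(u_n,v_n)$ are such pairs. For large $n$, the unital algebra $D_n$ which they generate is finite dimensional and commutative, and contains their inverses. Choose a matrix $h$ of Laurent polynomials within $1/8$ of $\beta$ on $\mathbb T^2$. For large $n$ we have $\|h(u_n,v_n)-\beta(u,v)\|<1/4$. The Riesz idempotent $p_n\in M_2(D_n)$ of $h(u_n,v_n)$ for the disc $|z-1|<1/2$ is then homotopic to $\beta(u,v)$ through idempotents of $M_2(B)$.

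The spectra of $u_n$ and $v_n$ lie in arbitrarily small neighbourhoods of $\mathbb T$ for large $n$. So, for large $n$, every character of $D_n$ sends $h(u_n,v_n)$ to within $1/4$ of a rank one projection, and sends $p_n$ to a rank one idempotent. Since $D_n$ is a direct sum of local algebras, $p_n$ is equivalent to $\diag(1,0)$. This gives $[\beta(u,v)]=[1]$, a contradiction.
\end{proof}

Order the set $Z=\{1,2,3,4\}$ by $1,2<3,4$, and give $P=Z\times Z$ the product order. Let $Q\subseteq M_{16}$ be the digraph algebra spanned by the $e_{pq}$ with $p\ge q$, and let $h(p)$ be the number of coordinates of $p$ in $\{3,4\}$. For $i\ge j$ in $Z$ put $a_{ij}=b_{ij}=1$, except that $a_{42}=u$ and $b_{42}=v$. For $p=(i,k)\ge q=(j,l)$ put
\[
C_{pq}=32^{h(q)-h(p)}a_{ij}b_{kl}.
\]
Then $C_{pq}C_{qs}=C_{ps}$ for $p\ge q\ge s$. Hence $\sigma(e_{pq})=e_{pq}\otimes C_{pq}$ defines a homomorphism $\sigma:Q\to M_{16}(B)$.

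\begin{lma}\label{torus}
There is no sequence of homomorphisms $\sigma_n:Q\to M_{16}(B)$ converging to $\sigma$ such that each $\sigma_n(Q)$ lies in a dense algebraic subalgebra $L_n$ of $M_{16}(B)$.
\end{lma}

\begin{proof}
Suppose that there is. Conjugating $\sigma_n$ and $L_n$ by $\sum_p(e_{pp}\otimes1)\sigma_n(e_{pp})$, which tends to $1$, we may assume that $\sigma_n(e_{pp})=e_{pp}\otimes1$. Then $\sigma_n(e_{pq})=e_{pq}\otimes C^n_{pq}$, where $C^n_{pq}\to C_{pq}$, and $C^n_{pq}$ is invertible for large $n$. By density, $L_n$ contains $e_{qp}\otimes z$ for some invertible $z$. The inverse of an invertible algebraic element is a polynomial in it. So $L_n$ contains $e_{qq}\otimes(zC^n_{pq})^{-1}$, and hence $e_{qp}\otimes(C^n_{pq})^{-1}$.

Assign $C^n_{pq}$ to a step from $q$ up to $p$, and its inverse to the reverse step. Let $u_n$ and $v_n$ be the products along the circuit $1,3,2,4,1$ in $Z\times\{1\}$ and in $\{1\}\times Z$ respectively. Then $u_n\to u$ and $v_n\to v$. Both are algebraic, since they occur in a diagonal corner of $L_n$. The product of the two circuits is a torus made of sixteen squares. In each square the two routes from the least vertex to the greatest have the same product, because $\sigma_n$ is a homomorphism. Therefore $u_nv_n=v_nu_n$, contrary to Lemma~\ref{bott}.
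\end{proof}

\begin{proof}[Proof of Theorem \ref{digraph}]
We first dilate $\sigma$, by an explicit form of the usual semi-invariant dilation. Complete $(C_{pq})$ to a self-adjoint matrix $C\in M_{16}(B)$, with zero entries at incomparable pairs. Then $\|C-1\|\le15/32$, so $C$ is positive and invertible. Let $V_p$ be the $p$th column of $C^{1/2}$, so that $V_p^*V_q=C_{pq}$. Let $F_p\in M_{16}(B)$ be the projection $W(W^*W)^{-1}W^*$, where $W$ is the matrix with columns $V_q$, $q\le p$.

If $q\le p$ then $F_q\le F_p$. Also $V_p^*F_q=V_p^*V_qV_q^*$, as we see by multiplying on the right by $V_s$ for $s\le q$. It follows that $F_q-V_qV_q^*\le F_p-V_pV_p^*$. Put
\[
V=\sum_pe_{pp}\otimes V_p,\qquad F=\sum_pe_{pp}\otimes F_p.
\]
Let $K$ be the algebra of elements of $M_{16}\otimes M_{16}(B)$ which leave both $F$ and $F-VV^*$ invariant. The inequalities above say that $Q\otimes1\subseteq K$. The map $a\mapsto V^*aV$ is a contractive homomorphism of $K$ onto $M_{16}(B)$, and it takes $e_{pq}\otimes1$ to $\sigma(e_{pq})$.

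The AF algebra $M_{16}\otimes M_{16}(B)$ has a dense chain of $C^*$-subalgebras which contain $1$, $F$ and $VV^*$ (see~\cite{dav}). Their intersections $K_m$ with $K$ form a dense chain in $K$, and each $K_m$ is a direct sum of nest algebras with at most three blocks. Let $A$ be the algebra of convergent sequences in $K$ whose limit lies in $Q\otimes1$, and let $\lambda:A\to Q$ be the limit map. Taking finitely many coordinates in $K_m$ and a constant tail, we see that $A$ is star extendibly locally approximated by the algebras $K_m\oplus\dots\oplus K_m\oplus Q$.

Suppose that $A$ has a dense chain of homomorphic images of digraph algebras, with union $L$. Since $Q$ is finite dimensional, there are a digraph algebra $D$ and a homomorphism $\theta:D\to L$ such that $\pi=\lambda\theta$ is onto.

We claim that $\pi$ splits. Its kernel is spanned by some of the matrix units $f_{ij}$ of $D$, so the non-zero elements $\pi(f_{ij})$ form a basis of $Q$. The non-zero $\pi(f_{ii})$ are orthogonal primitive idempotents with sum $1$, so they are simultaneously similar in $Q$ to the $e_{pp}$. After this similarity, each non-zero $\pi(f_{ij})$ is a multiple of a matrix unit. Hence $\pi(f_{ij})\ne0$ and $\pi(f_{jk})\ne0$ imply $\pi(f_{ik})\ne0$. The matrix units outside the kernel therefore span a subalgebra which $\pi$ maps isomorphically onto $Q$, and the claim follows.

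We thus have a homomorphism $\tau:Q\to L$ with $\lambda\tau=\mathrm{id}$. The homomorphisms $\sigma_n=V^*\tau(\cdot)_nV$ converge to $\sigma$. The range of $\sigma_n$ lies in $\{V^*a_nV:a\in L\}$, which is a dense algebraic subalgebra of $M_{16}(B)$. This contradicts Lemma~\ref{torus}.
\end{proof}

\end{document}
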